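\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}

\def\F{\mathbb{F}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\calE{\mathcal{E}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}

\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{Sums of endomorphisms with prescribed similarity classes in an infinite-dimensional vector space}
\author{Claude}
\date{Autonomous unpublished manuscript}

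\begin{document}

\maketitle

\begin{abstract}
Let $p_1,\dots,p_n$ be polynomials over a field, split or not, with positive degrees $d_1,\dots,d_n$.
We prove that if $\sum_i (1-1/d_i)\geq 2$, then every endomorphism of an infinite-dimensional vector space
can be written $u_1+\cdots+u_n$ with $p_i(u_i)=0$. Over an infinite field this condition is also necessary.
The result follows from a theorem in which the similarity classes of the summands are prescribed.
We also extend it to free modules over any ring, and we answer a question of de Seguins Pazzis on sums and products of four quadratic operators.
\end{abstract}

\vskip 2mm
\noindent
\emph{AMS Classification:} 15A24; 16S50; 16G20

\vskip 2mm
\noindent
\emph{Keywords:} Infinite dimension, Decomposition, Similarity class, Quadratic endomorphism, Filtration.

\section{Introduction}

When an endomorphism is to be written as a sum, the summands can be constrained in two natural ways:
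\begin{itemize}
\item one may prescribe an annihilating polynomial for each of them;
\item one may prescribe the similarity class of each of them. For matrices, this leads to the additive Deligne--Simpson problem \cite{CB}.
\end{itemize}
In infinite dimension, de Seguins Pazzis \cite{dSP4} proved that any four \emph{split} polynomials of degree $2$ can be prescribed, whatever the endomorphism to be decomposed.
Is the splitting assumption needed? Which other lists of degrees have the same property? Can the similarity classes be prescribed as well?
We will see that the answers are governed by the number
$$\sigma(d_1,\dots,d_n):=\sum_{i=1}^n \Bigl(1-\frac{1}{d_i}\Bigr),$$
which we write $\sigma$ when the positive integers $d_1,\dots,d_n$ are understood.
Entries equal to $1$ do not contribute to it. Once they are removed and the other entries are sorted, $\sigma\geq 2$ means that either $n\geq 4$, or $n=3$ and the triple is termwise at least one of
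$(3,3,3)$, $(2,4,4)$, $(2,3,6)$.

Our notation is as follows. The ground field $\F$ is arbitrary, and $\N=\{0,1,2,\dots\}$.
Unless stated otherwise, $V$ is a vector space over $\F$ whose dimension is an infinite cardinal $\kappa$.
The method is to filter one copy of $V$ for each summand, and then to identify these copies, one layer at a time, in such a way that the sum takes the required value.
What keeps the construction going is a dimension inequality for flags, which passes from one layer to the next when $\sigma\geq 2$.
It is the subject of Section \ref{flagsection}.

\section{Main results}

\begin{Def}
Given polynomials $p_1,\dots,p_n$, a \textbf{$(p_1,\dots,p_n)$-sum} is an endomorphism (or a square matrix) of the form $u_1+\cdots+u_n$, where $p_i(u_i)=0$ for all $i$.
\end{Def}

\begin{Def}
The \textbf{essential degree} $e(a)$ of $a\in\End(V)$ is the least degree of a non-zero polynomial $p\in\F[t]$ such that $\rk p(a)<\kappa$, or $+\infty$ if there is no such polynomial.
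As in \cite{dSP3}, a scalar $\lambda$ is a \textbf{dominant eigenvalue} of $a$ when $\rk(a-\lambda\id)<\kappa$.
\end{Def}

Thus $e(a)\geq 1$ for every $a$, and $e(a)\geq 2$ if and only if $a$ has no dominant eigenvalue.

\begin{theo}\label{classtheo}
Let $a_1,\dots,a_n\in\End(V)$, and let $d_1,\dots,d_n$ be positive integers such that $d_i\leq e(a_i)$ for all $i$ and $\sigma(d_1,\dots,d_n)\geq 2$.
Then every endomorphism of $V$ can be written $b_1+\cdots+b_n$, where $b_i$ is similar to $a_i$ for all $i$.
\end{theo}

\begin{theo}\label{polytheo}
Let $p_1,\dots,p_n\in\F[t]$ have positive degrees $d_1,\dots,d_n$.
\begin{enumerate}[(a)]
\item If $\sigma\geq 2$, then every endomorphism of $V$ is a $(p_1,\dots,p_n)$-sum.
\item If $\sigma<2$, there is an integer $c$, depending only on $d_1,\dots,d_n$, with the following property:
if $\F$ has more than $c$ elements, or if $p_i=t^{d_i}$ for all $i$, then some rank $1$ endomorphism of $V$ is not a $(p_1,\dots,p_n)$-sum.
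\end{enumerate}
In particular, when $\F$ is infinite, every endomorphism of $V$ is a $(p_1,\dots,p_n)$-sum if and only if $\sigma\geq 2$.
\end{theo}

\begin{cor}\label{maincor}
Let $u\in\End(V)$.
\begin{enumerate}[(a)]
\item $u$ is a $(p_1,p_2,p_3,p_4)$-sum for any four polynomials of degree $2$, and a $(p_1,p_2,p_3)$-sum for any three polynomials of degree $3$.
\item If $a\in\End(V)$ has no dominant eigenvalue, then $u$ is the sum of four endomorphisms similar to $a$. If $e(a)\geq 3$, it is also the sum of three.
\item If $p_1,p_2$ are non-constant and $1/\deg p_1+1/\deg p_2+1/d\leq 1$ for some positive integer $d\leq e(u)$, then $u$ is a $(p_1,p_2)$-sum.
\end{enumerate}
\end{cor}

For three or more polynomials of degree at least $2$, the inequality $\sigma<2$ holds only for the degrees $(2,2,m)$, $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$.
In those cases we determine all the sums, up to a question on finite matrices.
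Let us call $\lambda\in\F$ \textbf{admissible} if $\lambda I_m$ is a $(p_1,p_2,p_3)$-sum for some $m\geq 1$.

\begin{theo}\label{threetheo}
Let $p_1,p_2,p_3\in\F[t]$ have degrees at least $2$, with $\sigma<2$, and let $u\in\End(V)$.
\begin{enumerate}[(a)]
\item If $u$ has no dominant eigenvalue, then it is a $(p_1,p_2,p_3)$-sum.
\item If $\aleph_0\leq\rk(u-\lambda\id)<\kappa$, then $u$ is a $(p_1,p_2,p_3)$-sum if and only if $\lambda$ is admissible.
\item If $u-\lambda\id$ has finite rank, write $u$ as the direct sum of a finite square matrix $A$ and of $\lambda$ times an identity map.
Then $u$ is a $(p_1,p_2,p_3)$-sum if and only if $\lambda$ is admissible and $A\oplus\lambda I_q$ is a $(p_1,p_2,p_3)$-sum for some $q\in\N$.
\end{enumerate}
\end{theo}

The last two theorems deal with modules and with products.

\begin{theo}\label{ringtheo}
Let $M$ be a free module of infinite rank over a unital ring $R$. Let $p_1,\dots,p_n$ be non-constant monic polynomials over the center of $R$ whose degrees satisfy $\sigma\geq 2$.
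Then every endomorphism of $M$ is a $(p_1,\dots,p_n)$-sum.
\end{theo}

\begin{theo}\label{prodtheo}
Let $p_1,\dots,p_4\in\F[t]$ have degree $2$ and non-zero constant terms.
Then every automorphism of $V$ can be written $g_1g_2g_3g_4$, where $p_i(g_i)=0$ for all $i$.
\end{theo}

For four split polynomials of degree $2$, Theorem \ref{polytheo}(a) is the main result of \cite{dSP4}, Theorem \ref{ringtheo} is due to Breaz \cite{Breaz} (see also Shitov \cite{Shitov}), and Theorem \ref{prodtheo} is proved in \cite{dSPprod}.
In \cite[Section 1.1]{dSP2}, de Seguins Pazzis states that two of the four polynomials may be allowed to be irreducible, and he leaves the unrestricted case open, for sums and for products.
Corollary \ref{maincor}(a) and Theorem \ref{prodtheo} settle both parts of that question.
For three split polynomials of degree $2$, Theorem \ref{threetheo} was obtained in \cite{dSP3}.
Breaz and Rafiliu \cite{BR} have studied cubic summands, and their results contain the case $(t^3,t^3,t^3)$ of Theorem \ref{ringtheo}.
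We know of no earlier form of Theorem \ref{classtheo}.

The threshold itself is familiar in representation theory: $\sigma<2$ exactly when the star-shaped graph with arms of lengths $d_i-1$ is a Dynkin diagram.
The algebra
$$B:=\F\langle x_1,\dots,x_n\rangle/\bigl(x_1^{d_1},\dots,x_n^{d_n},\;x_1+\cdots+x_n\bigr)=\bigoplus_{k\in\N}B_k,$$
graded by $\deg x_i=1$, is a corner of the preprojective algebra of that graph \cite[Section 3]{MOV}.
It is well known to be finite-dimensional when $\sigma<2$.
The optimality of our results rests on this fact, of which we give a direct proof with a bound that does not depend on $\F$.

\begin{lemma}\label{finitelemma}
If $N\geq 1$ and $B_N\neq\{0\}$, then $(2-\sigma)(N+1)\leq 2$.
\end{lemma}

\begin{proof}
Among the quotients of the left module $B$ by graded left ideals that contain $B_{N+1}$ but not $B_N$, choose one of least dimension, say $G=G_0\oplus\cdots\oplus G_N$. Put $g_k:=\dim G_k$.
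Since $G_{k+1}=\sum_i x_iG_k$, we have $g_0=1$ and $g_k\geq 1$ for $0\leq k\leq N$.
For $k<N$, no non-zero vector of $G_k$ is killed by all the $x_i$, for otherwise we could factor out its span.
Hence $y\mapsto(x_iy)_i$ embeds $G_k$ in the kernel of the sum map $\bigoplus_i x_iG_k\to G_{k+1}$, and
\begin{equation}\label{rankineq}
g_k+g_{k+1}\leq\sum_{i=1}^n\dim(x_iG_k)\qquad(0\leq k<N).
\end{equation}
Set $T:=\sum_{k=0}^N(N-k+\frac12)\,g_k$. Multiply \eqref{rankineq} by $N-k$ and sum over $k$. The left-hand side becomes $2T-(N+1)$.

To bound the right-hand side, fix $i$ and choose a Jordan basis for the action of $x_i$ on $G$ that consists of homogeneous vectors.
A Jordan chain that occupies the degrees $j,\dots,j+m-1$ has $m\leq d_i$. With $\rho:=N-j+1-m/2>0$, it contributes $m\rho$ to $T$ and $(m-1)\rho$ to $\sum_k(N-k)\dim(x_iG_k)$.
The latter sum is therefore at most $(1-1/d_i)\,T$.
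We obtain $(2-\sigma)\,T\leq N+1$, and the result follows from $T\geq(N+1)^2/2$.
\end{proof}

The next proposition extends an invariant subspace argument that is used in \cite{dSP4,dSP3} for three quadratic operators.

\begin{prop}\label{invariantprop}
Let $p_1,\dots,p_n$ have positive degrees $d_1,\dots,d_n$, with $\sigma<2$. Put $N:=\lfloor 2/(2-\sigma)\rfloor$ and $C:=1+n+\cdots+n^{N-1}$.
Let $a_1,\dots,a_n$ be endomorphisms of a vector space of any dimension, let $\lambda\in\F$, and let $Z$ be a subspace that contains $\im\bigl(\sum_i a_i-\lambda\id\bigr)$ and every $\im p_i(a_i)$.
Then $Z$ lies in a subspace $W$ that is stable under all the $a_i$ and satisfies $\dim W\leq C\dim Z$.
\end{prop}

\begin{proof}
We may take the $p_i$ monic. For a word $m$ in $x_1,\dots,x_n$, write $m(a)$ for its value at $(a_1,\dots,a_n)$.
Let $W$ be the sum of the spaces $m(a)Z$ over the $C$ words of length less than $N$.
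By Lemma \ref{finitelemma}, $B_N=\{0\}$. Hence a word $m$ of length $N$ is, in the free algebra, a linear combination of products $m'rm''$ of degree $N$, where $m',m''$ are words and $r$ is $x_1+\cdots+x_n$ or some $x_i^{d_i}$.
Replacing $r$ with $x_1+\cdots+x_n-\lambda$ or with $p_i(x_i)$, respectively, changes this combination by terms of degree less than $N$.
After that replacement, the value of each product at $(a_1,\dots,a_n)$ has its range in $m'(a)Z\subset W$.
Thus $m(a)Z\subset W$, and $W$ is stable under the $a_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{polytheo}(b)]
Let $u=a_1+\cdots+a_n$ have rank $1$, with $p_i(a_i)=0$ for all $i$. Apply Proposition \ref{invariantprop} with $\lambda=0$ and $Z=\im u$. As $W$ contains $\im u$,
$$\tr u=\tr(u_{|W})=\sum_{i=1}^n\tr\bigl((a_i)_{|W}\bigr).$$
The $i$-th term is a sum of at most $C$ roots of $p_i$ in an algebraic closure of $\F$, with repetitions allowed.
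This leaves at most $c:=(C+1)^{d_1+\cdots+d_n}$ values for $\tr u$, and only the value $0$ if $p_i=t^{d_i}$ for all $i$.
However, every scalar is the trace of a rank $1$ endomorphism of $V$.
\end{proof}

\begin{Rem}[A converse to Theorem \ref{classtheo}]
Suppose that $\kappa=\aleph_0$, that $\F$ is infinite and that $a_1,\dots,a_n$ are algebraic.
Then the sum of their similarity classes equals $\End(V)$ if and only if $\sigma\bigl(e(a_1),\dots,e(a_n)\bigr)\geq 2$.
Indeed, assume that $\sigma<2$, and choose $p_i$ of degree $e(a_i)$ such that $p_i(a_i)$ has finite rank.
If $u=\sum_i b_i$ has rank $1$, with $b_i$ similar to $a_i$, then $Z:=\im u+\sum_i\im p_i(b_i)$ has dimension at most $1+\sum_i\rk p_i(a_i)$.
The above proof, applied to this $Z$ and to the roots of the minimal polynomials of the $a_i$, leaves finitely many values for $\tr u$.
\end{Rem}

\begin{Rem}[What is not settled]
The restriction on $\F$ in Theorem \ref{polytheo}(b) cannot be dropped: by \cite{dSP3}, every endomorphism of $V$ is the sum of three idempotents when $\F=\F_2$.
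We do not classify these exceptions over small finite fields. Nor do we solve the matrix problem in Theorem \ref{threetheo}(c), which is left open in \cite{dSP3} already for split polynomials of degree $2$.
\end{Rem}

\begin{Rem}[From similarity classes to polynomials]\label{reductionremark}
Let $a_i\in\End(V)$ be the direct sum of $\kappa$ copies of the companion matrix of $p_i$ (made monic). Then $p_i(a_i)=0$ and $e(a_i)=\deg p_i=d_i$.
So Theorem \ref{classtheo} implies Theorem \ref{polytheo}(a), as well as points (a) and (b) of Corollary \ref{maincor}.
Suppose next that $d\leq e(u)$ and $\sigma(d_1,\dots,d_n,d)\geq 2$.
Theorem \ref{classtheo} expresses $0$ as a sum of conjugates of $a_1,\dots,a_n,-u$, and hence $u$ is a $(p_1,\dots,p_n)$-sum.
This gives Corollary \ref{maincor}(c) and Theorem \ref{threetheo}(a).
\end{Rem}

Sections \ref{flagsection} and \ref{filtrationsection} prepare the proof of Theorem \ref{classtheo}, which is completed in Section \ref{classsection} together with that of Theorem \ref{threetheo}.
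Theorems \ref{ringtheo} and \ref{prodtheo} are proved in Sections \ref{ringsection} and \ref{prodsection}.

\section{Balanced systems of flags}\label{flagsection}

In this section, $d_1,\dots,d_n$ are positive integers with $\sigma\geq 2$.

\begin{Def}
A \textbf{system of flags} on a vector space $G$ consists of one chain of subspaces
$$\{0\}=K_{i,0}\subset K_{i,1}\subset\cdots\subset K_{i,d_i-1}\subset G$$
for each $i\in\{1,\dots,n\}$, equalities being allowed. The \textbf{weight} of a finite-dimensional subspace $X$ of $G$ is
$$\wt(X):=\sum_{i=1}^n\frac{1}{d_i}\sum_{r=1}^{d_i-1}\dim(X\cap K_{i,r}).$$
The system is \textbf{balanced} if $\wt(X)\leq\dim X$ for every such $X$.
\end{Def}

A balanced system stays balanced when $G$ is replaced with a larger space and the flags are kept, since then $\wt(X)=\wt(X\cap G)$.

The definition is modelled on the semistability of weighted flags, and the cokernel in the next lemma on the reflection functors of Bernstein, Gelfand and Ponomarev \cite{BGP}.

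\begin{lemma}\label{keylemma}
Let $(K_{i,r})$ be a balanced system of flags on $G$. For each $i$, let $J_i$ be a vector space with a chain of subspaces $\{0\}=K'_{i,0}\subset\cdots\subset K'_{i,d_i-1}$, and let $f_i:G\to J_i$ be a linear map such that
$$f_i^{-1}(K'_{i,r})\subset K_{i,r+1}\qquad(0\leq r\leq d_i-2).$$
Denote by $H$ the cokernel of $f:=(f_1,\dots,f_n):G\to J_1\oplus\cdots\oplus J_n$. Then:
\begin{enumerate}[(a)]
\item $f$ is injective, and so is each natural map $J_i\to H$;
\item the images of the $K'_{i,r}$ form a balanced system of flags on $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i$, and suppose that a non-zero $x\in G$ satisfies $f_j(x)=0$ for all $j\neq i$. Then $x\in K_{j,1}$ whenever $j\neq i$ and $d_j\geq 2$, so that
$$\wt(\F x)\geq\sum_{j\neq i}\Bigl(1-\frac1{d_j}\Bigr)>\sigma-1\geq 1.$$
This is impossible, and both claims of (a) follow. From now on we view the $J_i$ as subspaces of $H$.

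Let $Y$ be a finite-dimensional subspace of $H$. Put $Y_i:=Y\cap J_i$ and $X:=\bigcap_i f_i^{-1}(Y_i)$.
Then $f$ maps $X$ bijectively onto the kernel of the sum map $\bigoplus_iY_i\to Y$. Hence $X$ is finite-dimensional and
\begin{equation}\label{kernelineq}
\sum_{i=1}^n\dim Y_i-\dim X\leq\dim Y.
\end{equation}
For $0\leq r\leq d_i-2$, the map $X\to Y_i/(Y\cap K'_{i,r})$ induced by $f_i$ has its kernel inside $X\cap K_{i,r+1}$, whence
$$\dim(Y\cap K'_{i,r})\leq\dim Y_i-\dim X+\dim(X\cap K_{i,r+1}).$$
For $r=d_i-1$ we simply use $\dim(Y\cap K'_{i,r})\leq\dim Y_i$.
Add these $d_i$ inequalities, divide by $d_i$, and sum over $i$. The outcome is
$$\wt(Y)\leq\sum_{i=1}^n\dim Y_i-\sigma\dim X+\wt(X).$$
Since $\sigma\geq 2$ and $\wt(X)\leq\dim X$, inequality \eqref{kernelineq} gives $\wt(Y)\leq\dim Y$.
\end{proof}

\section{Filtrations}\label{filtrationsection}

\subsection{Filtrations and associated subspaces}

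\begin{Def}\label{filtrationdef}
Let $a\in\End(V)$ and let $d$ be a positive integer. A \textbf{filtration} for $a$ is a non-decreasing sequence $(V_k)_{k\in\Z}$ of subspaces with union $V$, such that $V_k=\{0\}$ for $k<0$ and $a(V_k)\subset V_{k+1}$ for all $k$. We attach to it the subspaces
$$V_{k,r}:=\{x\in V_k:\ a^rx\in V_{k+r-1}\}\quad(r\in\N)\qquad\text{and}\qquad\widehat V_k:=a(V_{k-1})+V_{k,d-1}.$$
It is a \textbf{$d$-filtration} if $\dim(V_k/\widehat V_k)=\kappa$ for all $k\in\N$.
\end{Def}

Note that $V_{k-1}=V_{k,0}\subset V_{k,1}\subset\cdots\subset V_{k,d-1}\subset\widehat V_k\subset V_k$, and that
\begin{equation}\label{shift}
\forall x\in V_k,\qquad ax\in V_{k+1,r}\iff x\in V_{k,r+1}.
\end{equation}
Moreover, $a^{d-1}$ maps $\widehat V_k$ into $a^d(V_{k-1})+V_{k+d-2}$. Therefore a filtration is a $d$-filtration as soon as it has the following property:
\begin{itemize}
\item[(P)] For every $k\in\N$, there are $\kappa$ vectors of $V_k$ whose images under $a^{d-1}$ are linearly independent modulo $a^d(V_{k-1})+V_{k+d-2}$.
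\end{itemize}

\subsection{On the existence of a $d$-filtration}

We need a version, for arbitrary cardinals, of a lemma of Amitsur \cite{Amitsur}.

\begin{lemma}\label{amitsur}
Let $T_1,\dots,T_d:U\to V$ be linear maps, every non-trivial linear combination of which has rank $\kappa$.
For every subspace $S$ of $V$ with $\dim S<\kappa$, there exists $x\in U$ such that $T_1x,\dots,T_dx$ are linearly independent modulo $S$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Suppose that the conclusion fails for some $S$.
Given a subspace $S'$ of $V$, call $y\in U$ \emph{$S'$-good} if $T_1y,\dots,T_{d-1}y$ are linearly independent modulo $S'$.
By induction, such vectors exist whenever $\dim S'<\kappa$. For every $S$-good $y$ we have $T_dy\in S+\Vect(T_iy)_{i<d}$.

Fix an $S$-good vector $x$. After subtracting from $T_d$ a combination of the other maps, we may assume that $T_dx\in S$.
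Put $S':=S+\Vect(T_ix)_{i<d}$, and let $y$ be $S'$-good. Both $y$ and $x+y$ are $S$-good, so there are scalars $\beta_i,\gamma_i$ such that
$$\sum_{i<d}\beta_iT_iy\equiv T_dy\equiv T_d(x+y)\equiv\sum_{i<d}\gamma_i(T_ix+T_iy)\pmod S.$$
Reducing modulo $S'$ gives $\beta_i=\gamma_i$ for all $i$. Then $\sum_i\gamma_iT_ix\in S$, so all the $\gamma_i$ vanish and $T_dy\in S$.

Finally, given $z\in U$, choose a vector $y$ that is good for $S'+\Vect(T_iz)_{i<d}$. Both $y$ and $y+z$ are $S'$-good, whence $T_dz\in S$.
Thus $\rk T_d<\kappa$, a contradiction.
\end{proof}

In uncountable dimension, we also use the following special case of Hajnal's free set theorem \cite{Hajnal}:
\emph{if a finite set $D(\alpha)$ is assigned to each element $\alpha$ of an uncountable set $I$, then there is a subset $\Lambda\subset I$ with $|\Lambda|=|I|$ such that $\beta\notin D(\alpha)$ for all distinct $\alpha,\beta\in\Lambda$.}

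\begin{prop}\label{existfiltration}
Let $a\in\End(V)$ and let $d\leq e(a)$ be a positive integer. Then $a$ has a $d$-filtration.
\end{prop}

\begin{proof}
Lemma \ref{amitsur} applies to the restrictions of $\id,a,\dots,a^{d-1}$ to any subspace of finite codimension in $V$. We construct a filtration with property (P).

\vskip 2mm
\noindent\textbf{Case 1: $\kappa=\aleph_0$.} \\
Take a basis $(v_m)_{m\in\N}$ of $V$, and a sequence $(k_m)_{m\in\N}$ in $\N$ that takes every value infinitely often. Put $N_m:=d+\max(k_0,\dots,k_m)$.
We are going to choose vectors $x_m$ and linear forms $\phi_m$. The formal expressions $a^jx_m$ and $a^jv_m$, for $j\in\N$, will be called \emph{monomials}, with respective \emph{levels} $k_m+j$ and $N_m+j$. We want that, for all $m$:
\begin{itemize}
\item[$(*)$] $\phi_m(a^{d-1}x_m)=1$, and $\phi_m$ vanishes at every other monomial of level at most $k_m+d-1$.
\end{itemize}
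Assume that $x_l$ and $\phi_l$ have been chosen for $l<m$.
Let $S$ be the span of the finitely many monomials $a^jx_l$ and $a^jv_l$ that have $l<m$ and level at most $k_m+d-1$.
Let $U$ be the intersection of the kernels of the finitely many forms $\phi_l\circ a^j$ with $l<m$ and $j\leq k_l+d-1$.
By Lemma \ref{amitsur}, we can choose $x_m\in U$ such that $x_m,\dots,a^{d-1}x_m$ are linearly independent modulo $S$.
Then we choose $\phi_m$ with value $1$ at $a^{d-1}x_m$ and value $0$ on $S$ and at each $a^jx_m$ with $j<d-1$.

To check $(*)$, it remains to consider the monomials $a^jv_l$ with $l\geq m$ and $a^jx_l$ with $l>m$.
The former have level at least $k_m+d$. If one of the latter has level at most $k_m+d-1$, then $j\leq k_m+d-1$, and $\phi_m(a^jx_l)=0$ by the choice of $x_l$.

Let $V_k$ be the span of the monomials of level at most $k$. This defines a filtration for $a$.
The space $a^d(V_{k-1})+V_{k+d-2}$ is spanned by monomials of level at most $k+d-1$, each of which has exponent $j\geq d$ or level at most $k+d-2$.
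None of them is a monomial $a^{d-1}x_m$ with $k_m=k$.
By $(*)$, the forms $\phi_m$ with $k_m=k$ vanish on that space and are biorthogonal to the vectors $a^{d-1}x_m$ with $k_m=k$. This proves (P).

\vskip 2mm
\noindent\textbf{Case 2: $\kappa>\aleph_0$.} \\
Here we use a basis of the kind attached to a stratification in \cite{dSP4}.
Split $\kappa$ into two sets $I$ and $I'$ of cardinality $\kappa$, and let $(x_\alpha)_{\alpha\in I'}$ be a basis of $V$.
We define $x_\alpha$ for $\alpha\in I$ by transfinite recursion. The space $U_\alpha:=\sum_{\beta<\alpha}\F[a]x_\beta$ has dimension less than $\kappa$, so Lemma \ref{amitsur} provides $x_\alpha$ such that $x_\alpha,\dots,a^{d-1}x_\alpha$ are linearly independent modulo $U_\alpha$.

For every $\alpha<\kappa$, put $n_\alpha:=\dim(U_{\alpha+1}/U_\alpha)\in\N\cup\{+\infty\}$.
The vectors $a^jx_\alpha$ with $0\leq j<n_\alpha$ form a basis of $V$, and $n_\alpha\geq d$ for $\alpha\in I$.
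If $0<n_\alpha<+\infty$, the expansion of $a^{n_\alpha}x_\alpha$ in that basis involves, apart from $\alpha$, finitely many indices $\beta$, all less than $\alpha$. We then define $D(\alpha)$ as the union of $\{\alpha\}$ and of the corresponding sets $D(\beta)$.
Otherwise we put $D(\alpha):=\{\alpha\}$. By transfinite induction, every $D(\alpha)$ is finite.

Take $\Lambda\subset I$ as in Hajnal's theorem, and partition it into sets $\Lambda_k$, $k\in\N$, each of cardinality $\kappa$.
Let $\ell(\alpha)$ be the largest $k$ such that $D(\alpha)$ meets $\Lambda_k$, or $0$ if there is none.
Then $\ell(\alpha)=k$ for $\alpha\in\Lambda_k$. Since $D(\beta)\subset D(\alpha)$ implies $\ell(\beta)\leq\ell(\alpha)$, the space
$$W_k:=\Vect\bigl(a^jx_\alpha:\ \ell(\alpha)\leq k,\ 0\leq j<n_\alpha\bigr)$$
is stable under $a$ for every $k\in\Z$.

Give the basis vector $a^jx_\alpha$ the level $\ell(\alpha)+j$ if $\alpha\in\Lambda$ and $j<d-1$, and the level $\ell(\alpha)+d-1$ otherwise.
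Let $V_k$ be the span of the basis vectors of level at most $k$, so that $V_k\subset W_k\subset V_{k+d-1}$.
A basis vector of the first kind is mapped by $a$ to a basis vector of the next level. One of the second kind is mapped into $W_{\ell(\alpha)}\subset V_{\ell(\alpha)+d-1}$.
Hence $(V_k)$ is a filtration for $a$.
Finally, $a^d(V_{k-1})\subset W_{k-1}\subset V_{k+d-2}$, whereas for $\alpha\in\Lambda_k$ the vector $x_\alpha$ has level $k$ and $a^{d-1}x_\alpha$ is a basis vector of level $k+d-1$. This proves (P).
\end{proof}

\section{Decompositions with prescribed similarity classes}\label{classsection}

\subsection{Gluing the filtrations}

\begin{prop}\label{gluing}
Under the assumptions of Theorem \ref{classtheo}, there exist a vector space $M$ and isomorphisms $\varphi_i:V\to M$ such that $\sum_i\varphi_ia_i\varphi_i^{-1}=0$.
\end{prop}

Theorem \ref{classtheo} follows at once. Given $u\in\End(V)$, append $a_{n+1}:=-u$ and $d_{n+1}:=1$ to the data, which does not change $\sigma$.
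Proposition \ref{gluing} then yields $u=\sum_{i=1}^ng_ia_ig_i^{-1}$, where $g_i:=\varphi_{n+1}^{-1}\varphi_i$.

\begin{proof}
For each $i$, choose a $d_i$-filtration $(V^i_k)_k$ for $a_i$, with associated subspaces $V^i_{k,r}$ and $\widehat V^i_k$.
We construct vector spaces $\{0\}=M_{-2}=M_{-1}\subset M_0\subset M_1\subset\cdots$ and isomorphisms $\varphi_i:V^i_k\to M_k$, each extending the previous one, such that:
\begin{itemize}
\item[$(\mathrm A_k)$] $\sum_i\varphi_ia_i\varphi_i^{-1}(x)=0$ for all $x\in M_{k-1}$;
\item[$(\mathrm B_k)$] the spaces $K_{i,r}:=\varphi_i(V^i_{k,r})/M_{k-1}$, for $0\leq r<d_i$, form a balanced system of flags on $G:=M_k/M_{k-1}$.
\end{itemize}
Taking the union over $k$ will complete the proof. There is nothing to do for $k=-1$, so assume that stage $k$ has been reached.

Choose a complement $C_i$ of $V^i_k$ in $\widehat V^i_{k+1}$, and put $E:=M_k\oplus C_1\oplus\cdots\oplus C_n$ (an external direct sum).
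Let $\psi_i:\widehat V^i_{k+1}\to E$ be the injection that equals $\varphi_i$ on $V^i_k$ and the natural inclusion on $C_i$.
Then $E/M_k$ is identified with $\bigoplus_iJ_i$, where $J_i:=\widehat V^i_{k+1}/V^i_k$.
As $a_i(V^i_k)\subset\widehat V^i_{k+1}$, we can define
$$s:=\sum_{i=1}^n\psi_ia_i\varphi_i^{-1}:M_k\longrightarrow E.$$
By $(\mathrm A_k)$, this map vanishes on $M_{k-1}$. The map $G\to E/M_k$ that it induces is $f=(f_1,\dots,f_n)$, where $f_i:G\to J_i$ is induced by $a_i\varphi_i^{-1}$.
Equip $J_i$ with the subspaces $K'_{i,r}:=V^i_{k+1,r}/V^i_k$, for $0\leq r<d_i$.
By \eqref{shift} and $(\mathrm B_k)$, the assumptions of Lemma \ref{keylemma} are satisfied.

If $s(x)\in M_k$, then $x\in M_{k-1}$ because $f$ is injective, and so $s(x)=0$.
Hence $M_k$ embeds in $E':=E/s(M_k)$, and $E'/M_k$ is the cokernel $H$ of $f$.
The map $\psi'_i:\widehat V^i_{k+1}\to E'$ induced by $\psi_i$ is injective, since it restricts to an isomorphism $V^i_k\to M_k$ and induces the injection $J_i\to H$.

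Let $M_{k+1}$ be the direct sum of $E'$ and of a space of dimension $\kappa$.
Since $\dim E'\leq\kappa$, the range of $\psi'_i$ has codimension $\kappa$ in $M_{k+1}$. This is also the codimension of $\widehat V^i_{k+1}$ in $V^i_{k+1}$.
Therefore $\psi'_i$ extends to an isomorphism $\varphi_i:V^i_{k+1}\to M_{k+1}$.
Property $(\mathrm A_{k+1})$ holds because $s(M_k)$ has been factored out.
The flags in $(\mathrm B_{k+1})$ are the images of the $K'_{i,r}$ in $H\subset M_{k+1}/M_k$, and they are balanced by Lemma \ref{keylemma}(b).
\end{proof}

\subsection{The remaining case of three summands}

We now prove points (b) and (c) of Theorem \ref{threetheo}. Point (a) is known from Remark \ref{reductionremark}, and the deduction follows the pattern of \cite{dSP3}.
Put $w:=u-\lambda\id$, so that $\rk w<\kappa$.
A direct sum of $(p_1,p_2,p_3)$-sums is again one. In particular, if $\lambda$ is admissible, then $\lambda\id$ is a $(p_1,p_2,p_3)$-sum on every infinite-dimensional space.

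Suppose that $u=a_1+a_2+a_3$ with $p_i(a_i)=0$.
Proposition \ref{invariantprop}, applied to $Z=\im w$, gives a stable subspace $W\supset\im w$ of dimension less than $\kappa$.
On the non-zero space $V/W$, the induced endomorphisms add up to $\lambda\id$.
Applying the proposition to a line of $V/W$, we find a non-zero finite-dimensional stable subspace, so $\lambda$ is admissible.

In case (c), write $V=V'\oplus V''$, where $A$ represents $u_{|V'}$ and $V''\subset\Ker w$.
If $u=a_1+a_2+a_3$ as above, the proposition applied to $Z=V'$ gives a finite-dimensional stable subspace $W=V'\oplus(W\cap V'')$, on which $u$ has a matrix $A\oplus\lambda I_q$.
Hence the conditions in (c) are necessary. They are sufficient by taking a direct sum.

In case (b), suppose that $\lambda$ is admissible and put $\mu:=\rk w$.
Choose a subspace $V'$ of dimension $\mu$ that contains $\im w$, a complement of $\Ker w$, and a $\mu$-dimensional subspace of $\Ker w$.
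Then $V=V'\oplus V''$ for some infinite-dimensional $V''\subset\Ker w$.
The map $w_{|V'}$ has rank $\mu$, and for $\nu\neq\lambda$ the map $u-\nu\id$ is injective on $V'\cap\Ker w$.
So $u_{|V'}$ has no dominant eigenvalue, and it is a $(p_1,p_2,p_3)$-sum by (a). So is $u_{|V''}=\lambda\id$, and Theorem \ref{threetheo} is proved.

\section{Decompositions over an arbitrary ring}\label{ringsection}

Here we prove Theorem \ref{ringtheo}. A monic polynomial of degree $1$ prescribes a central scalar summand, which can be subtracted beforehand. So we assume that $d_i\geq 2$ for all $i$, and that $\sigma\geq 2$.

\subsection{A normal form over the integers}

Let $A:=\Z\langle x_1,\dots,x_n\rangle/(x_1^{d_1},\dots,x_n^{d_n})$ and $s:=x_1+\cdots+x_n\in A$.
The graded ring $A$ has a $\Z$-basis made of the \emph{reduced} words, those that contain no factor $x_i^{d_i}$.
The next lemma is an integral form of strong freeness in the sense of Anick \cite{Anick}. In characteristic $0$, the Hilbert series of $B$ found in its proof appears in \cite[Section 3]{MOV}.

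\begin{lemma}\label{normalform}
There is a graded subgroup $P$ of $A$, with $P_0=\Z$, such that the map
$$P\oplus(A\otimes_\Z P)\longrightarrow A,\qquad(y,\,z\otimes y')\longmapsto y+zsy'$$
is bijective.
\end{lemma}

\begin{proof}
Write $h_X$ for the Hilbert series of a graded vector space or graded free abelian group $X$.
Put $\theta_i:=1-(1+t+\cdots+t^{d_i-1})^{-1}$ and $\theta:=\sum_i\theta_i$.
The reduced words that begin with $x_i$ have generating series $\theta_ih_A$, whence $(1-\theta)h_A=1$.

Now let $\F$ be any field, and consider $B=(A/AsA)\otimes\F$, with $B_k=\{0\}$ for $k<0$.
In $B_k$, set $K_{i,r}:=x_i^{d_i-r}B_{k-d_i+r}$ for $0\leq r\leq d_i$. There is an exact sequence
\begin{equation}\label{presentation}
B_k\longrightarrow\bigoplus_{i=1}^nB_k/K_{i,1}\longrightarrow B_{k+1}\longrightarrow 0\qquad(k\in\N),
\end{equation}
in which the first map is diagonal and the second is $(y_i)_i\mapsto\sum_ix_iy_i$.
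Indeed, the part of positive degree of the free algebra $T$ is $\bigoplus_ix_iT$, and the ideal $I$ that defines $B$ equals $\sum_ix_iI+\sum_ix_i^{d_i}T+sT$.

The system $(K_{i,r})_{r<d_i}$ is balanced for $k=0$, since all its spaces are zero.
If it is balanced in $B_k$, then Lemma \ref{keylemma} applies with $J_i=B_k/K_{i,1}$ and $K'_{i,r}=K_{i,r+1}/K_{i,1}$, and the images of the $K'_{i,r}$ are the flags of $B_{k+1}$.
By induction, the lemma applies for every $k$.
Thus the first map in \eqref{presentation} is injective, and left multiplication by $x_i$ on $B$ has kernel $x_i^{d_i-1}B$.
By the latter fact, $x_i^j$ induces a bijection $B/x_iB\to x_i^jB/x_i^{j+1}B$ for all $j<d_i$, so $h_{x_iB}=\theta_ih_B$.
Then \eqref{presentation} gives $h_B-1=\theta h_B-th_B$, that is, $h_B=(1-\theta+t)^{-1}$. Consequently,
\begin{equation}\label{hilbert}
h_A=h_B+t\,h_Ah_B.
\end{equation}

Since $h_B$ does not depend on $\F$, the homogeneous components of $A/AsA$, which are finitely generated, are free abelian groups.
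Hence $AsA$ has a graded complement $P$ in $A$, and $h_P=h_B$.
From $A=P+AsA$ we get $AsA=AsP$ by induction on the degree of the right-hand factor. So the map in the statement is surjective.
By \eqref{hilbert}, its source and target have the same finite rank in each degree, and hence it is bijective.
\end{proof}

\subsection{The reduction to the normal form}

Let $u$ be an endomorphism of the free right $R$-module $M$, with infinite basis $\calE$. Fix a homogeneous $\Z$-basis of $P$, and let $b_j$ be the rank of $P_j$.

We first partition $\calE$ into countably infinite blocks $\calE_\alpha$, indexed by ordinals, such that $u(\calE_\alpha)$ lies in the span of $\bigcup_{\beta\leq\alpha}\calE_\beta$.
If $\calE$ is countable, one block suffices.
Otherwise, index $\calE$ by its cardinal. At each step $\alpha<|\calE|$, take a countably infinite set of unused basis vectors that contains the first unused one, close it under taking the supports of images under $u$, and discard the vectors already used.

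Next, enumerate each block by $\N$. We partition $\calE_\alpha$ into finite sets $\calE_{\alpha,0},\calE_{\alpha,1},\dots$ and simultaneously choose pairwise disjoint finite sets of symbols $Y_{\alpha,0},Y_{\alpha,1},\dots$, so that
\begin{equation}\label{count}
|\calE_{\alpha,k}|=\sum_{0\leq j\leq k/2}b_j\,|Y_{\alpha,k-2j}|.
\end{equation}
To do so, we put in $\calE_{\alpha,k}$ the first unused vector of $\calE_\alpha$, all the unused vectors of $\calE_\alpha$ that occur in $u(\calE_{\alpha,k-1})$ (if $k\geq 1$), and enough further unused ones for \eqref{count} to be solvable for $|Y_{\alpha,k}|$. This is possible because $b_0=1$.

The elements of $\calE_{\alpha,k}$ and of $Y_{\alpha,k}$ are given the \emph{height} $(\alpha,k)$. Heights are well-ordered lexicographically, and we write $(\alpha,k)+j:=(\alpha,k+j)$.
For $v\in\calE$, the vector $u(v)$ involves only basis vectors of height at most $\hgt(v)+1$.

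Let $L$ be the free right $R$-module on the union of the $Y_{\alpha,k}$, and put $Q:=A\otimes_\Z L$.
For a homogeneous $z\in A$ and a symbol $y$, give $z\otimes y$ the height $\hgt(y)+2\deg z$.
By \eqref{count}, we can identify $M$ with $P\otimes L\subset Q$ through a bijection of bases that preserves heights.
In $A\otimes_\Z M$, give $z\otimes v$ the height $\hgt(v)+2\deg z+2$, for $v\in\calE$. By Lemma \ref{normalform}, the map
$$\Phi_0:M\oplus(A\otimes M)\longrightarrow Q,\qquad(v,\,z\otimes v')\longmapsto v+zsv'$$
is an isomorphism that preserves heights.

Fix $i$. The module $Q$ is the direct sum of the free submodules with bases $(x_i^jm\otimes y)_{0\leq j<d_i}$, where $y$ is a symbol and $m$ is a reduced word that does not begin with $x_i$.
Let $\xi_i\in\End_R(Q)$ act on each of them by the companion matrix of $p_i$. Then $p_i(\xi_i)=0$.
Moreover, if $q\in Q$ has height $h$, then $x_iq$ is zero or has height $h+2$, and $\xi_i(q)-x_iq$ involves only heights less than $h+2$.
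Define an $R$-linear map $\Phi:M\oplus(A\otimes M)\to Q$ by
$$\Phi(v,\,m\otimes v'):=v+m(\xi_1,\dots,\xi_n)\Bigl(\sum_{i=1}^n\xi_i(v')-u(v')\Bigr)$$
for every reduced word $m$. By the above, $\Phi-\Phi_0$ strictly lowers heights.
As heights are well-ordered, $\Phi_0^{-1}(\Phi-\Phi_0)$ is locally nilpotent, and so $\Phi$ is an isomorphism.

Thus $Q=M\oplus Q'$, where $Q':=\Phi(A\otimes M)$.
Since $p_i(\xi_i)=0$, every word in the $\xi_i$ is a combination of reduced ones with central coefficients, so $Q'$ is stable under each $\xi_i$.
The endomorphisms $u_i$ induced on $Q/Q'\simeq M$ satisfy $p_i(u_i)=0$.
Finally, $\sum_i\xi_i(v)-u(v)\in Q'$ for all $v\in M$, whence $u=u_1+\cdots+u_n$. This proves Theorem \ref{ringtheo}.

\section{Products of four quadratic automorphisms}\label{prodsection}

Put $\Gamma:=\F[t,t^{-1}]$. An automorphism $g$ of $V$ turns $V$ into a $\Gamma$-module $V^g$, and we call $g$ \textbf{free} when that module is free of infinite rank.
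The use of free $\Gamma$-modules comes from \cite{dSPprod}. Requiring infinite rank is what makes the splitting assumption unnecessary.
Theorem \ref{prodtheo} is the conjunction of the next two lemmas, the second of which is a multiplicative counterpart of a result of Shitov \cite{Shitov}.

\begin{lemma}
Let $p,q\in\F[t]$ have degree $2$ and non-zero constant terms. Every free automorphism can be written $g_1g_2$ with $p(g_1)=q(g_2)=0$.
\end{lemma}

\begin{proof}
The algebra $\mathcal H:=\F\langle a,b\rangle/(p(a),q(b))$ is a free product, and the alternating words in $a,b$ form a basis of it.
The elements $a^{-1}$ and $b^{-1}$ are polynomials of degree $1$ in $a$ and $b$, respectively.
Hence the leading terms of the elements $(ab)^k$ and $(ab)^ka$, for $k\in\Z$, are non-zero multiples of the alternating words, each word occurring once.
So left multiplication by $ab$ makes $\mathcal H$ a free $\Gamma$-module of rank $2$, and this operator has the required factorization.
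A free module of infinite rank is a direct sum of copies of that one.
\end{proof}

\begin{lemma}
Every automorphism $u$ of $V$ is the product of two free automorphisms.
\end{lemma}

\begin{proof}
The inverse of a free automorphism is free, so it suffices to find $g$ such that $g$ and $ug$ are free.

\vskip 2mm
\noindent\textbf{Case 1: $\kappa=\aleph_0$.} \\
Given subspaces $D\subset E$ of $V$ and a linear map $f:D\to E$, let $\Pi(E,f)$ be the quotient of the $\Gamma$-module $\Gamma\otimes E$ by the relations $t\otimes x=1\otimes f(x)$, for $x\in D$.
Enlarging $E$ by $m$ dimensions adds a free summand of rank $m$ to it.
On the other hand, the module is unchanged if we adjoin to $E$ a vector $y\notin E$ and extend $f$ either by $f(v):=y$ for some $v\in E\smallsetminus D$, or by $f(y):=v$ for some $v\in E$. Indeed, the new relation eliminates the new generator.

We build $g$ as an injective map on a growing finite-dimensional domain $D$, together with finite-dimensional spaces $E\supset D+g(D)$ and $E'\supset D+ug(D)$. Initially all three are zero.
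For each vector $v$ of a basis of $V$ indexed by $\N$, in turn, we do the following.
\begin{itemize}
\item Enlarge $E$ and $E'$ strictly, so that $v\in E$ and $v,u(v)\in E'$.
\item If $v\notin D$, choose $y\notin E+u^{-1}(E')$, set $g(v):=y$, and adjoin $y$ to $E$ and $u(y)$ to $E'$.
\item If $v\notin g(D)$, choose $y\notin E+E'$, set $g(y):=v$, and adjoin $y$ to both $E$ and $E'$.
\end{itemize}
In the limit, $g$ is an automorphism of $V$. Each round adds a non-zero free summand to $\Pi(E,g)$ and to $\Pi(E',ug)$.
The direct limits of these modules are $V^g$ and $V^{ug}$, which are therefore free of infinite rank.

\vskip 2mm
\noindent\textbf{Case 2: $\kappa>\aleph_0$.} \\
The module $V^u$ is the union of a continuous chain $(U_\alpha)_{\alpha<\kappa}$ of $\Gamma$-submodules with $U_0=\{0\}$ and $\dim_\F(U_{\alpha+1}/U_\alpha)=\aleph_0$.
To get $U_{\alpha+1}$, adjoin to the module $U_\alpha$ the $\alpha$-th vector of a basis of $V$, together with $\aleph_0$ vectors that are linearly independent modulo $U_\alpha$.
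Apply Case 1 to the automorphism induced by $u$ on $U_{\alpha+1}/U_\alpha$, and transfer the resulting $g_\alpha$ to a linear complement of $U_\alpha$ in $U_{\alpha+1}$.
Let $g$ be the direct sum of the $g_\alpha$. In both $V^g$ and $V^{ug}$, the $U_\alpha$ form a continuous chain of submodules whose successive quotients are free of infinite rank.
Hence $g$ and $ug$ are free.
\end{proof}

This completes the proof of Theorem \ref{prodtheo}.

\end{document}
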